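\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,geometry,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\xhdr}[1]{{\bf #1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Learning Comparison-Based Choices at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A comparison-based choice function selects the $\ell^{\rm th}$ ranked alternative from each set of $k$, according to a hidden ordering of $n$ alternatives. Kleinberg, Mullainathan, and Ugander showed that such a function can be learned from $O(n\log n)$ active queries. The best general algorithm previously known makes about $n\log_d n$ queries, where $d=\max(\ell,k+1-\ell)$, while counting gives a lower bound of about $n\log_k n$. We close this gap. For each fixed $k$ and every $\ell$, we give a randomized algorithm that never errs and makes $\log_k n!+O(n)$ queries in expectation, which is optimal up to the linear term. We also give a deterministic algorithm that makes $(1+o(1))\,n\log_k n+O(n)$ queries in the worst case, uniformly over all $k<n$ and all $\ell$. Thus a person who compromises can be learned from as quickly as one who maximizes, down to the leading constant.
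\end{abstract}

\section{Introduction}

A choice from a menu of $k$ options tells an observer at most $\log_2 k$ bits. How much of this can be collected depends, on the face of it, on how the choice is made. Someone who takes the best option reveals that it beats each of the others. Someone who avoids extremes, as people often do \cite{simonson}, reveals only that the chosen option has some rivals on either side, without saying which are where. It is natural to expect the second person to be slower to learn from. This paper shows that, to leading order, they are not.

\xhdr{Comparison-based choice functions}
We work in the model of Kleinberg, Mullainathan, and Ugander \cite{kmu}. There are $n$ alternatives with an unknown linear order, a menu size $k$ with $2\le k<n$, and an unknown $\ell\in\{1,\dots,k\}$. A query is a $k$-set $S$, and its answer $f(S)$ is the $\ell^{\rm th}$ smallest member of $S$. An algorithm picks its queries adaptively, and it \emph{recovers} $f$ if it can afterwards report $f(S)$ for every $k$-set. The cases $1<\ell<k$ are those with choice-set effects.

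\xhdr{Earlier bounds}
The main theorem on active queries in \cite{kmu} (Theorem 2.1 there) recovers $f$ with $O(n\log n)$ queries. It pads each menu so as to simulate one binary comparison, which leads to $n\log_2 n+O(n)$ queries. Johnson and M\'esz\'aros \cite{jm} had studied the same problem in the language of weighing coins. They pad each menu so as to find the extreme of $d=\max(\ell,k+1-\ell)$ alternatives, and state a bound of about $2n\log_d n$. The factor $2$ is easily removed, so we credit them with $n\log_d n+O(n)$, the best general bound we know of. Counting gives a lower bound of $n\log_k n-O(n)$.

These bounds agree when $\ell\in\{1,k\}$. For the median of three, the lower bound is attained by ternary insertion. In every other case a constant factor has separated them: about $1.26$ for the second of four, and $1.46$ for the median of five.

\xhdr{The present work: The exact rate of inference}
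We show that the counting bound is the truth. For fixed $k$ and every $\ell$, the optimal expected number of queries is
\[
\log_k n!\pm O(n)
\]
(Proposition~\ref{p:lower} and Theorem~\ref{t:random}). Deterministically, $(1+\eps)n\log_k n+O_\eps(n)$ queries suffice for all $k$ and $\ell$ (Theorem~\ref{t:det}). The worst-case complexity is therefore $(1+o(1))n\log_k n$ whenever $k=n^{o(1)}$.

To meet the counting bound, nearly every query must have $k$ nearly equally likely answers. For pairs this is the theme of the Kahn--Saks conjecture on balanced pairs in wide posets \cite{ks}, recently proved by Aires \cite{aires}. Here the orders consistent with past answers need not be the linear extensions of a poset. We instead find balanced queries among large families of arbitrary random variables, in the spirit of Koml\'os \cite{komlos}. We also borrow three standard ideas: querying at a quantile of the posterior \cite{horstein}, removing correlations by revealing a few variables \cite{montanari,rt}, and multiplicative weights \cite{lw}. The main new step is to show that balanced queries keep the posterior smooth enough for further balanced queries to exist, at every scale.

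\section{Active query complexity}

Reversing the order and replacing $\ell$ by $k+1-\ell$ does not change $f$, so we assume $\ell-1\le k-\ell$. Then $d=k+1-\ell>k/2$. The $\ell-1$ smallest and $k-\ell$ largest alternatives are never chosen; we call them the \emph{low} and \emph{high anchors}. The other $N=n-k+1$ alternatives are \emph{eligible}.

\xhdr{Reduction to sorting}
The following facts come from \cite{jm,kmu}. We include the short proof.

\begin{proposition}\label{p:anchors}
With $n$ queries we can find $\ell$ and the low and high anchors. Afterwards one query finds the minimum of any set of at most $d$ eligible alternatives, and sorting the eligible alternatives recovers $f$. In particular, $n+N\lceil\log_d N\rceil$ queries suffice.
\end{proposition}

\begin{proof}
Repeatedly query $k$ alternatives that have not yet been chosen. After $N$ queries only the anchors remain. Fix eligible $u,v$, and for each anchor $a$ query $u,v$ together with all anchors except $a$. The answer is the larger of $u,v$ if $a$ is low, and the smaller if $a$ is high. This splits the anchors into two groups, one possibly empty. We call the smaller group low, breaking a tie arbitrarily, and this fixes $\ell$ and the orientation.

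To find the minimum of an eligible set $X$, query $X$ with all the low anchors and $d-|X|$ high ones. Merge sort with $d$-way merges then uses at most $N\lceil\log_dN\rceil$ queries. The order within each group of anchors has no effect on $f$.
\end{proof}

From now on a \emph{comparison} means a query padded in this way with $|X|=2$.

\xhdr{The counting bound}
The lower bound holds even when $\ell$ and the anchors are known.

\begin{proposition}\label{p:lower}
For every $\ell$, any randomized algorithm that always recovers $f$ makes at least $\log_kN!\ge\log_k n!-n$ queries in expectation on some ordering.
\end{proposition}

\begin{proof}
Fix the anchors. By Proposition~\ref{p:anchors}, the $N!$ orders of the eligible alternatives give different functions $f$. For each setting of the algorithm's coins they reach different leaves of a $k$-ary tree, so their average depth is at least $\log_kN!$. Finally $\log_k(n!/N!)\le(k-1)\log_kn\le n$, because $(k-1)/\ln k$ increases with $k$.
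\end{proof}

\section{Randomized recovery}

In this section $k$ is fixed, and implied constants depend only on $k$.

\begin{theorem}\label{t:random}
There is a randomized algorithm that always recovers $f$ and, for every $\ell$ and every ordering, makes at most $\log_kn!+O(n)$ queries in expectation.
\end{theorem}

The algorithm sorts some of the alternatives recursively and inserts the rest all together. A typical query consists of one sorted alternative and $k-1$ unsorted ones whose locations are nearly independent, nearly identically distributed, and free of large atoms. The last property is the delicate one. Restoring it by comparisons at each of the $\log n$ scales would cost order $n\log n$ queries, so we must show that it rarely fails.

\xhdr{Inserting into a sorted list}
After applying Proposition~\ref{p:anchors}, we relabel the eligible alternatives at random and forget anything learned about their order. That order is now uniformly random, and the rest of the algorithm is deterministic.

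Let $B=2^L$ satisfy $N/4<B\le N/2$. Recursively sort $B-1$ eligible alternatives, and call them the \emph{pivots} $p_1<\dots<p_{B-1}$. Call the other $m=N-B+1$ \emph{items}, so that $B<m\le3B$. Given the order of the pivots, all $N!/(B-1)!$ completions are equally likely. We will find the true one with
\begin{equation}\label{e:insert}
\log_k\frac{N!}{(B-1)!}+O(m)
\end{equation}
expected queries. Summing over the recursion then proves the theorem.

The \emph{position} $x_i\in\{0,\dots,B-1\}$ of item $i$ is the number of pivots below it. Two given items share a position with probability $2/(B+1)$. Once the positions are known, we can therefore finish by comparing all pairs that share one, at expected cost $O(m)$.

We need one more fact about the prior. Let $\sigma$ be the order of all eligible alternatives other than $i$. If $X(\sigma)$ is always a set of at most $\xi B$ positions, then
\begin{equation}\label{e:slots}
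\Pr[x_i\in X(\sigma)]=O(\sqrt\xi).
\end{equation}
Indeed, given $\sigma$, item $i$ is uniform among $N$ slots. Of these, $1+n_x$ have position $x$, where $n_x$ counts the other items at $x$. Since $\E\sum_x(1+n_x)^2=O(B)$, the Cauchy--Schwarz inequality gives \eqref{e:slots}.

Write $\mu_i$ for the law of $x_i$ given all answers so far. Write $F_i(y)$ for the corresponding probability that $x_i<y$, that is, that $i$ lies below $p_y$. If each of $k-1$ items lies below a pivot independently with probability $u$, the pivot is chosen with probability
\[
g(u)=\binom{k-1}{\ell-1}u^{\ell-1}(1-u)^{k-\ell}.
\]
This function is nonconstant, has mean $1/k$ on $[0,1]$, and has no critical point in $(0,1)$ except possibly its maximum. So we may fix $u^*\in(0,1)$ with $g(u^*)=1/k$ and $g'(u^*)\ne0$.

\xhdr{The insertion algorithm}
A \emph{$j$-cell} is a set of positions $\{c2^j,\dots,(c+1)2^j-1\}$, for an integer $c$. The algorithm runs through stages $j=L,L-1,\dots,j_0$, where $j_0$ is a sufficiently large constant. (There are no stages if $L<j_0$.) Stage $j$ uses the parameters
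\[
\eta_j=j^{-10},\qquad \eps_j=j^{-2/3},\qquad \gamma_j=2^{-j/10},\qquad r_j=\lfloor j^{1/4}\rfloor .
\]
An item that enters stage $j$ has a \emph{home} $H_i^j$, a $j$-cell believed to contain $x_i$. Initially $H_i^L$ is the set of all positions. To \emph{locate} an item whose latest home is $H_i^j$, we test $H_i^j,H_i^{j+1},\dots$ with at most two comparisons each until one contains $x_i$, and then binary search within it.

During stage $j$ we divide the positions into \emph{parts} for item $i$. These are the $2^{r_j}$ many $(j-r_j)$-cells in its home, the set of positions left of the home, and the set right of it. The $2^{r_j}+1$ integers $y$ at which these cells begin and end are its \emph{boundaries}, where $y$ separates position $y-1$ from position $y$. Let $Z_i$ be the part containing $x_i$, and let $\kappa_i=\sum_P\mu_i(P)^2$, summed over the parts.

Every item entering the stage is \emph{active}. We repeat the following.
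\begin{enumerate}
\item Examine each active item $i$. If $\mu_i(A)\ge1-\eta_j$ for some $(j-1)$-cell $A$, then $i$ \emph{advances}: it becomes inactive and will enter the next stage with home $A$. Otherwise, if $\kappa_i>\eta_j$, then $i$ is \emph{dropped} and takes no further part in any stage.
\item If fewer than $m/j^3$ items are active, end the stage. These items take no further part in any stage.
\item Group the active items by their home and by the vector $(\lfloor F_i(y)/\eps_j\rfloor)_y$, indexed by the boundaries. Let $G$ be a largest group.
\item Start a set $I$ with any member of $G$. While $|I|<k-1$, look for $h\in G\setminus I$ such that the current law of $(Z_I,Z_h)$ is within total variation distance $\gamma_j$ of the product of the laws of $Z_I=(Z_i)_{i\in I}$ and $Z_h$. Add it to $I$.
\item If at some point no such $h$ exists, make a \emph{pinning step}: locate the members of $I$ and remove them from all stages. Otherwise make a \emph{main query}: ask for $f(I\cup\{p_y\})$, where $y$ is a boundary with $|F_i(y)-u^*|\le2\eps_j$ for all $i\in I$.
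\end{enumerate}
After the last stage we locate all items not yet located. The positions found are always correct.

The vectors in step 3 are nondecreasing, so there are at most $(2^{r_j}+2)^{1/\eps_j}=2^{O(j^{11/12})}$ of them. There are at most $m/2^j$ homes. Hence
\begin{equation}\label{e:group}
|G|\ge2^{j/2}.
\end{equation}
The functions $F_i$ for $i\in G$ differ by at most $\eps_j$ at each boundary, and every part of an active item has mass at most $\sqrt{\eta_j}\le\eps_j$. So the boundary required in step 5 exists. It has $0<F_i(y)<1$, so $p_y$ is a genuine pivot.

\xhdr{The effect of a main query}
We measure the uncertainty about which side of $z$ item $i$ lies on by
\[
V_i(z)=\sqrt{F_i(z)(1-F_i(z))}.
\]
Since $F_i(z)$ is a martingale, concavity makes $V_i(z)$ a supermartingale. A prime will denote a value after the next query or pinning step.

\begin{lemma}\label{l:query}
There is a constant $\rho\in(0,1)$ such that every main query in stage $j$ satisfies the following, conditionally on the past.
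\begin{enumerate}
\item[(a)] Its answer has entropy at least $\ln k-O(\eps_j^2)$, in nats.
\item[(b)] For each $i\in I$ and each boundary $z$, we have $\E V_i'(z)\le\rho V_i(z)+O(\sqrt{\gamma_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By step 4, the law of $Z_I$ is within $k\gamma_j$ of the product of its marginals. For distinct $i,h\in I$, Cauchy--Schwarz therefore gives
\begin{equation}\label{e:tie}
\Pr[Z_i=Z_h]\le\sqrt{\kappa_i\kappa_h}+k\gamma_j=O(\eta_j).
\end{equation}

(a) The pivot is chosen with probability $g(u^*)+O(\eps_j)=1/k+O(\eps_j)$. For $i\in I$, let $\phi_i(Z_I)$ indicate that exactly $\ell-1$ of the other variables and the pivot lie strictly below $Z_i$, and the remaining $k-\ell$ lie strictly above. By \eqref{e:tie}, item $i$ is chosen with probability $\E\phi_i+O(\eta_j)$.

In each variable separately, $\phi_i$ is the indicator of an interval. Under the product law, replacing one marginal by that of another member of $G$ therefore changes $\E\phi_i$ by at most $2\eps_j$. When all the marginals are equal, $\E\phi_i$ does not depend on $i$. So the items are chosen with equal probabilities up to $O(\eps_j)$, and every answer $o$ has probability $1/k+O(\eps_j)$. The entropy falls short of $\ln k$ by at most $k\sum_o(\Pr[o]-1/k)^2=O(\eps_j^2)$.

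(b) Let $\mathcal A$ be the event $x_i<z$, and let $W$ indicate that the pivot is chosen. By Cauchy--Schwarz,
\[
\E V_i'(z)=\sum_o\sqrt{\Pr[o,\mathcal A]\Pr[o,\mathcal A^c]}
\le\sum_{w\in\{0,1\}}\sqrt{\Pr[W=w,\mathcal A]\Pr[W=w,\mathcal A^c]}.
\]
Both $W$ and $\mathcal A$ are determined by $Z_I$, so we may pass to the product law at a cost of $O(\sqrt{\gamma_j})$. We may assume $V_i(z)>0$. Put $a=\Pr[W=1\mid\mathcal A]$ and $b=\Pr[W=1\mid\mathcal A^c]$. The right side becomes
\[
V_i(z)\left(\sqrt{ab}+\sqrt{(1-a)(1-b)}\right)\le V_i(z)\sqrt{1-(a-b)^2}.
\]
By independence, $a-b$ is the product of two factors. The first is
\[
\Pr[W=1\mid x_i<y]-\Pr[W=1\mid x_i\ge y]=\frac{g'(u^*)}{k-1}+O(\eps_j).
\]
The second is $\Pr[x_i<y\mid\mathcal A]-\Pr[x_i<y\mid\mathcal A^c]$. It equals $(1-F_i(y))/(1-F_i(z))$ if $z\le y$, and $F_i(y)/F_i(z)$ otherwise, so it is at least $\min(u^*,1-u^*)-2\eps_j$. Thus $|a-b|$ is bounded below by a positive constant.
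\end{proof}

Each main query rules out some order, and each pinning step removes an item. So the algorithm terminates, and all stopping times below are bounded.

\begin{lemma}\label{l:count}
In stage $j$, a given item takes part in $O(\log j)$ main queries in expectation.
\end{lemma}

\begin{proof}
Let $U$ be the sum of $V_i(z)$ over the two ends and the midpoint of the home. If $U<\sqrt{\eta_j}/2$, each of the three values $F_i(z)$ is within $\eta_j/2$ of $0$ or $1$. One of the four intervals they delimit then has mass above $1-\eta_j$, and step 1 makes $i$ inactive. So $U\ge\sqrt{\eta_j}/2$ whenever $i$ is in a main query. This absorbs the error term in Lemma~\ref{l:query}(b), giving $\E U'\le\rho_1U$ with $\rho_1=(1+\rho)/2$.

Let $U_t$ be the value of $U$ just before the $t^{\rm th}$ such query, or $0$ if there is none. Optional stopping gives $\E U_{t+1}\le\rho_1\E U_t$. So there are at least $t$ queries with probability at most $\min(1,3\rho_1^{t-1}/\sqrt{\eta_j})$. Sum over $t$.
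\end{proof}

\xhdr{Few items are pinned or dropped}
Pinning steps are rare because each of them tells us about a whole group.

\begin{lemma}\label{l:pin}
The expected number of pinning steps in stage $j$ is at most $m2^{-j/4}$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of $\kappa_h$ over all items that entered the stage, keeping their parts fixed. Then $0\le\Phi\le m$. View $\mu_h$ as a vector indexed by parts. It is a martingale, so $\E[\kappa_h'-\kappa_h]=\E\|\mu_h'-\mu_h\|_2^2\ge0$.

A pinning step reveals $Z_I$. For each $h\in G\setminus I$, Jensen's inequality and the failure of step 4 give
\[
\E\|\mu_h'-\mu_h\|_1\ge\E\big\|\Pr[Z_h=\cdot\mid Z_I]-\mu_h\big\|_1>2\gamma_j .
\]
By \eqref{e:group} and Cauchy--Schwarz, the step raises $\Phi$ in expectation by at least $(2^{j/2}-k)\,4\gamma_j^2/(2^{r_j}+2)\ge2^{j/4}$.
\end{proof}

The next lemma is the heart of the analysis. The law of an item can acquire fine structure only through queries with alternatives that lie very near it. After a few such queries, however, the item advances.

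\begin{lemma}\label{l:drop}
A given item $i$ is dropped in stage $j$ with probability $O(j^{-3})$.
\end{lemma}

\begin{proof}
Let $A_i$ be the $(j-1)$-cell containing $x_i$. Consider the main queries containing $i$ in stages $s\ge j$. Call such a query \emph{close} if another of its items has position in $A_i$, or if its pivot $p_y$ splits $A_i$, meaning $y-1,y\in A_i$. Put $t=\lceil j^{1/8}\rceil$. Let $\mathcal G$ be the event that every assigned home $H_i^s$ with $s\ge j$ contains $x_i$, and that at most $t$ queries are close.

\xhdr{Step 1: $\mathcal G$ fails with probability $O(j^{-8})$}
By the rule for advancing,
\begin{equation}\label{e:home}
\Pr[H_i^s\text{ is assigned and misses }x_i]\le\eta_{s+1}.
\end{equation}
These probabilities sum over $s\ge j$ to $O(j^{-9})$.

Call stage $s$ \emph{early} if $s-r_s\ge j$, and \emph{late} otherwise. Early stages precede late ones. In an early stage $A_i$ lies within one part, and no boundary splits it. So a close query requires $Z_i=Z_h$ for some other $h\in I$. By \eqref{e:tie} and Lemma~\ref{l:count}, the expected number of close early queries is $\sum_{s\ge j}O(\eta_s\log s)=O(j^{-8})$.

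Late stages have $s\le2j$, so they hold $O(j\log j)$ main queries containing $i$ in expectation. Condition on the past just before one of them. Each $(j-1)$-cell $A$ in the current home is a union of parts. Call it \emph{light} if $\mu_i(A)\le\eta_j$, and \emph{heavy} otherwise. The pivot splits at most one cell, and $Z_I$ is within $k\gamma_j$ of independent. So the probability that $A_i$ is light and the query is close is $O(\eta_j)$.

Now fix one of the at most $1/\eta_j$ heavy cells, $A=\{\alpha,\dots,\beta-1\}$, and let $U=V_i(\alpha)+V_i(\beta)$. Number the current query $0$, and number the later main queries containing $i$ in stages $s\ge j$ by $1,2,\dots$. Let $\mathcal E_q$ be the event that query $q$ occurs and that $A$ lies in the home of $i$ at queries $0,\dots,q$. On $\mathcal E_q$, let $U_q$ be the value of $U$ just before query $q$; otherwise let $U_q=0$. On $\mathcal E_q$ both $\alpha$ and $\beta$ are boundaries. So Lemma~\ref{l:query}(b) and optional stopping give $\E U_{q+1}\le\rho\,\E U_q+O(\sqrt{\gamma_j})$, and hence
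\[
\E U_t\le\rho^t+O(\sqrt{\gamma_j})=j^{-\omega(1)}.
\]
Just before query $t$ the item is active, so $\mu_i(A)\le1-\eta_{2j}$. We also always have
\[
\mu_i(A)(1-\mu_i(A))\le V_i(\alpha)^2+V_i(\beta)^2\le U .
\]
Therefore $\Pr[\mathcal E_t,\ x_i\in A]\le\E U_t/\eta_{2j}=j^{-\omega(1)}$.

Suppose the homes all contain $x_i$ and more than $t$ queries are close. The first close query is either early, or late with $A_i$ light, or late with $A_i$ heavy. In the last case $\mathcal E_t$ holds for $A=A_i$. The total probability is
\[
O(j^{-8})+O(j\log j)\left(O(\eta_j)+j^{-\omega(1)}/\eta_j\right)=O(j^{-8}).
\]

\xhdr{Step 2: Few close queries cannot create an atom}
Let $\mathcal D$ be the event that $i$ is dropped in stage $j$. At that moment let $D$ be the union of the parts of mass at least $\eta_j/2$. The other parts contribute at most $\eta_j/2$ to $\kappa_i>\eta_j$, so $\mu_i(D)^2>\eta_j/2$. Thus
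\begin{equation}\label{e:atom}
\Pr[\mathcal D]\le\sqrt{2/\eta_j}\;\Pr[\mathcal D,\ x_i\in D].
\end{equation}
On $\mathcal G$, the event $x_i\in D$ implies $x_i\in D\cap H_i^j$, a set of at most $(2/\eta_j)2^{j-r_j}$ positions.

Fix the order $\sigma$ of the eligible alternatives other than $i$, and fix a $(j-1)$-cell $A$. Consider the slots for $i$ that have position in $A$ and for which $\mathcal D$ and $\mathcal G$ hold. In the corresponding runs, $i$ appears only in main queries until it is dropped. Whether a query is close is determined by the query, $\sigma$, and $A$. So is the answer to any query that omits $i$ or is not close. These runs can therefore diverge only at close queries, and they produce at most $k^t$ transcripts up to the drop. Each transcript determines $D\cap H_i^j$.

Take the union of these sets over all transcripts and all $A$. We obtain a set $X(\sigma)$ that contains $x_i$ whenever $\mathcal D$, $\mathcal G$, and $x_i\in D$ all hold. Its size satisfies
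\[
|X(\sigma)|/B\le4k^t2^{-r_j}/\eta_j=j^{-\omega(1)}.
\]
By \eqref{e:slots} and Step 1, $\Pr[\mathcal D,\ x_i\in D]=O(j^{-8})$. Now \eqref{e:atom} gives $\Pr[\mathcal D]=O(j^{-3})$.
\end{proof}

\xhdr{Counting the queries}
It remains to add up the costs.

\begin{proof}[Proof of Theorem~\ref{t:random}]
Locating an item with latest home $H_i^j$ costs $O(j+1)$ comparisons if that home is correct. Otherwise it costs $O(s)$, for some $s>j$ such that $H_i^{s-1}$ misses $x_i$. For $j\ge j_0$, step 2 and Lemmas~\ref{l:pin} and~\ref{l:drop} show that in expectation $O(m/j^3)$ items have their final home at level $j$. All other items reach a level below $j_0$. Using \eqref{e:home}, the expected cost of all locating, pinning steps included, is
\[
O(m)+\sum_{j\ge j_0}O(j)\cdot\frac m{j^3}+m\sum_{s\ge j_0}O(s)\,\eta_s=O(m).
\]

Let $Q_j$ be the number of main queries in stage $j$. Lemma~\ref{l:count} gives $\E Q_j=O(m\log j)$. The transcript is a function of the order, so its entropy is at most $\ln(N!/(B-1)!)$. By the chain rule and Lemma~\ref{l:query}(a),
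\[
\ln k\sum_j\E Q_j\le\ln\frac{N!}{(B-1)!}+O(m)\sum_jj^{-4/3}\log j .
\]
The last series converges. This proves \eqref{e:insert}, and with it the theorem.
\end{proof}

\section{Deterministic recovery}

The argument above depends on the answers being typical. We now show that the leading constant is also attainable against an adversary.

\begin{theorem}\label{t:det}
For every $\eps>0$ there is a constant $C$ such that, for all $n>k\ge2$, a deterministic algorithm recovers $f$ with at most $(1+\eps)n\log_kn+Cn$ queries, whatever the value of $\ell$. For fixed $k$ and $\eps$ it runs in time $O(n\log n)$.
\end{theorem}

We place a large constant number of items at a time among a constant number of pivots. The queries are made on items that are nearly exchangeable, which leaves the adversary with no answer much better than another.

\xhdr{Finding exchangeable items}
A law on tuples is \emph{exchangeable} if it is invariant under permutations of the coordinates. The following is a well-known kind of statement (compare \cite{br,komlos}).

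\begin{lemma}\label{l:exch}
For all integers $B,s$ and all $\delta>0$ there is $M=M(B,s,\delta)\ge s$ with this property. Among any $M$ jointly distributed random variables with values in $\{0,\dots,B-1\}$, some $s$ have a joint law within total variation distance $\delta$ of an exchangeable law.
\end{lemma}

\begin{proof}
Otherwise compactness gives an infinite sequence $Z_1,Z_2,\dots$ in which every $s$ variables are at distance at least $\delta$ from every exchangeable law. By Ramsey's theorem and diagonalization, pass to a subsequence in which, for every $q$, the law of $(Z_{i_1},\dots,Z_{i_q})$ with $i_1<\dots<i_q$ converges as $i_1\to\infty$. The limits define an infinite random sequence all of whose infinite subsequences have the same law. By Ryll-Nardzewski's theorem \cite{rn}, every such sequence is exchangeable. This is a contradiction.
\end{proof}

\xhdr{Placing a batch}
As before, the position of an item is the number of pivots below it.

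\begin{lemma}\label{l:batch}
Let $K\ge2$ be an integer and $B=2^{K^2}$. There is $m=m(k,K)$ such that the positions of any $m$ items among at most $B-1$ sorted pivots can be found deterministically with $m\log_kB+O(mK\log K)$ queries. The implied constant depends only on $k$.
\end{lemma}

\begin{proof}
Put $T=K^4$. Choose multiples $s_T,s_{T-1},\dots,s_0$ of $kT$, in that order, so large that
\[
s_t\ge T^2,\qquad 2(s_t+1)^B\le e^{s_t/T},\qquad s_{t-1}\ge T^2M_t,
\quad\text{where }M_t=M(B,s_t,k^{-s_t}).
\]
Let $m=s_0$, and let $x$ be the true vector of positions. We keep a weight $w(z)$, initially $1$, on each $z\in\{0,\dots,B-1\}^m$. Say that $z$ \emph{agrees} with the answer $i$ to a query $S$ if $z_i$ is the $\ell^{\rm th}$ smallest of the values $(z_h)_{h\in S}$, counted with multiplicity. The vector $x$ agrees with every answer. For a set $Y$ of items, let $\kappa_Y(z)$ be the sum of the squared relative frequencies of the values in $(z_h)_{h\in Y}$.

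\xhdr{The rounds}
Initially all items form one \emph{class}. In round $t=1,\dots,T$ we break up each existing class as follows. While at least $M_t$ of its items remain, apply Lemma~\ref{l:exch} to their coordinates, with $z$ drawn in proportion to the current weights. This yields $s=s_t$ items, which leave to form a new class $Y$. Split $Y$ into $s/k$ disjoint $k$-sets and query each. Multiply $w(z)$ by $e^{-k^2s\kappa_Y(z)}$ if $z$ agrees with all these answers, and by $0$ otherwise.

Items left over from an old class are set aside. At most $m/s_{t-1}$ classes enter round $t$, so that round sets aside at most $m/T^2$ items.

After rounds $K,2K,\dots,T$ we \emph{inspect} each new class $Y$, of size $s$. We identify and \emph{retire} every item whose position is shared by more than $s/T$ members of $Y$. To do so, find the members of ranks $s/T,2s/T,\dots,s$ by recursive linear-time selection \cite{bfprt}, and find their positions by binary search. Every position we seek is among these $T$. Then binary search each member of $Y$ among the at most $2T$ pivots bordering these positions. An inspection costs $O(s\log T+TK^2)=O(s\log K)$ comparisons.

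At the end we use binary search on all items that were not retired.

\xhdr{The total weight}
We claim that each update multiplies the total weight by at most $k^{-s/k}e^{s/T}$. The multiplier of $w(z)$ lies in $[0,1]$ and depends only on $(z_h)_{h\in Y}$. Up to an error of $k^{-s}$, we may compute its mean under an exchangeable law. Such a law is a mixture of uniformly random arrangements of fixed multisets.

Fix a multiset, let $\kappa$ be its value of $\kappa_Y$, and draw $s$ values from it independently with replacement. The sample agrees with all the answers with probability at most
\[
\left(\frac1k+\binom k2\kappa\right)^{s/k}\le k^{-s/k}e^{k^2s\kappa}.
\]
It reproduces the multiset exactly with probability at least $(s+1)^{-B}$ \cite[Section 11.1]{ct}, and conditionally on this it is a uniform arrangement. So the mean multiplier is at most $(s+1)^Bk^{-s/k}+k^{-s}\le k^{-s/k}e^{s/T}$, as claimed.

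Let $q$ be the number of queries made in the rounds, not counting inspections. The class sizes sum to $kq\le mT$, so the final total weight is at most $B^mk^{-q}e^m$. Comparing this with the weight of $x$ gives
\begin{equation}\label{e:weight}
q\ln k\le m\ln B+m+k^2\sum_{t=1}^T\Lambda_t,
\qquad \Lambda_t=\sum_{Y\text{ formed in round }t}|Y|\,\kappa_Y(x).
\end{equation}

\xhdr{The weight of the truth}
If $n_a$ members of $Y$ have position $a$, then $|Y|\kappa_Y(x)=\sum_an_a^2/|Y|\le|Y|$. By Cauchy--Schwarz, splitting $Y$ into pieces cannot decrease the total of this quantity. So $\Lambda_t\le\Lambda_{t+1}+m/T^2$ if no inspection follows round $t$. If an inspection follows and retires $R_t$ items, then $\Lambda_t\le m/T+R_t$. Bound each $\Lambda_t$ through the next inspection. Since each item is retired at most once, we get $\sum_t\Lambda_t\le(K+2)m$. By \eqref{e:weight},
\[
q\le m\log_kB+O(mK)=O(mK^2).
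\]

An inspected item has been in $K$ of these $q$ queries since the previous inspection. So the inspected classes have total size at most $kq/K=O(mK)$, and inspections cost $O(mK\log K)$. An item that survives all rounds has been in $T$ of the queries, so there are at most $kq/T=O(m/K^2)$ such items. At most $m/T$ others were set aside. The final binary searches cost $K^2$ each, for a total of $O(m)$.
\end{proof}

\xhdr{From batches to sorting}
We choose the pivots as the items arrive, so that the adversary cannot unbalance the recursion.

\begin{proof}[Proof of Theorem~\ref{t:det}]
Since $d>k/2$, Proposition~\ref{p:anchors} proves the bound for all $k$ above some $k_0(\eps)$. For each of the finitely many other $k$, fix a large $K$ and take $B$ and $m$ from Lemma~\ref{l:batch}.

To sort a set of $R\ge mB$ eligible alternatives, put $h=\lceil R/B\rceil\ge m$. Begin with no pivots and one empty bucket. Place the alternatives into the buckets between the pivots, $m$ at a time, using Lemma~\ref{l:batch}. After each batch, split every bucket with more than $2h$ members at its median, which becomes a pivot.

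A bucket being split has at most $3h$ members, and each half has between $h$ and $2h$. So there are never more than $B$ buckets, and all splits together cost $O(Bh)=O(R)$ comparisons. Place a final incomplete batch by binary search, at cost at most $mK^2\le R$. In total we have made $R(\log_kB+O(K\log K))$ queries, and every bucket has at most $3h\le6R/B$ members.

Now sort the buckets recursively, using merge sort on sets smaller than $mB$. The recursion has depth at most $\lceil\log n/\log(B/6)\rceil$, so the number of queries is
\[
\left(1+O\!\left(\frac{\log K}K\right)\right)n\log_kn+O_K(n).
\]
Take $K$ large in terms of $\eps$. For fixed $k$ and $K$, each batch is handled by one of finitely many fixed decision trees, so the running time is $O(n\log n)$.
\end{proof}

\section{Discussion}

The rank that a person selects has no effect on the rate at which their choices can be learned. With randomization and a fixed menu size, it affects the number of queries by at most $O(n)$.

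Some questions remain. We have not obtained the linear error term deterministically, and the constant in Theorem~\ref{t:random} depends on $k$. For $k=2$, Sergeev \cite{sergeev} has reduced the error term to $o(n)$, and we do not know whether this is possible for larger menus. Our algorithms are also far from practical. The randomized one computes exact posteriors, which we can only do by enumeration, and the deterministic one has enormous constants.

Finally, \cite{kmu} also studies populations in which the selected rank is drawn from a distribution $\pi$. An answer then carries at most $\ln k-H(\pi)$ nats, where $H$ is entropy. Determining the optimal leading constant for that model would be a natural next step.

\end{document}
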